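\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{\vartheta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bU}{\boldsymbol{U}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On Threshold Estimation for Ergodic Diffusion Processes: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an ergodic diffusion process, observed on $[0,T]$, whose trend
switches at $k$ unknown levels. Kutoyants proved that the maximum likelihood
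and Bayesian estimators of these levels converge at the rate $T$, together with
all their moments, to functionals of two-sided Wiener processes. We give a
short self-contained proof of this theorem. It rests on one inequality: the
increments of the centered log-likelihood are of Brownian size on the whole
parameter set. The errors of both estimators are then bounded, path by path, by
powers of one random variable with bounded moments. The Ibragimov--Khasminskii
theorems, Hellinger integrals and estimates of the local time are not needed.
\end{abstract}

\section{Introduction}

A first example of a diffusion process with a threshold is the solution of
$$
\dd X_t=-\sgn(X_t-\vartheta)\,\dd t+\dd W_t,\qquad 0\le t\le T .
$$
It is pushed towards the level $\vartheta$ from both sides and has the
invariant density $e^{-2|x-\vartheta|}$. Suppose that $\vartheta$ is unknown.
A shift of the threshold by $u/T$ changes the trend on an interval of length
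$|u|/T$, in which the process spends a time close to $|u|$. One therefore
expects the log-likelihood ratio to behave like $2W(u)-2|u|$, with $W(\cdot)$ a
two-sided Wiener process, and the estimation error to be of order $1/T$.

Such models are continuous time versions of threshold autoregressions (Tong
\cite{To90}, Chan \cite{Ch93}). The example above is treated in
\cite[Section 3.4]{Kut04}. The general result, for $k$ thresholds and nonlinear
coefficients, is due to Kutoyants \cite{Kut12}. Among later works, Su and Chan
\cite{SC15} study quasi-likelihood estimation for two linear regimes,
Mazzonetto and Pigato \cite{MP} estimate the trend parameters of the regimes,
and Brutsche, Hahn and Rohde \cite{BHR} estimate a threshold in the diffusion
coefficient.

The proof in \cite{Kut12}, the only proof of the general result known to us,
follows the method of Ibragimov and Khasminskii \cite{IH81} (see also
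\cite{HK} for a related model). Besides the convergence of the
finite-dimensional distributions of the normalized likelihood ratio $Z_T$, this
method requires a H\"older estimate for a power of $Z_T$ and a bound on the
decay of $\Ex Z_T^{1/2}$. The H\"older estimate is established twice: through
an auxiliary diffusion for the Bayesian estimator (BE), and through the It\^o
formula for $Z_T^{1/16}$ for the maximum likelihood estimator (MLE). The decay
of $\Ex Z_T^{1/2}$, the moments of the local time and a modification of the
general theorem for $k>1$ are taken from \cite{Kut04}.

Our goal is to prove the same theorem without these tools. We work with the
logarithm of the likelihood ratio. After subtraction of a deterministic term,
it is a sum of $k$ processes $Y_j$ of one variable which satisfy
\begin{equation}\label{key}
\|Y_j(u)-Y_j(v)\|_p\le C_p\,|u-v|^{1/2}
\qquad\text{for all }u,v\text{ and }T\ge1 .
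\end{equation}
The point is that no restriction on $u$ and $v$ is needed. The fluctuations of
the occupation time contribute $|u-v|/\sqrt T$ to the left side, and this is at
most $C|u-v|^{1/2}$ because the normalized parameter set has diameter $O(T)$.
So the same application of Kolmogorov's criterion gives tightness and the
global bound
\begin{equation}\label{cone}
-K_T-b|\bu|\le \ln Z_T(\bu)\le K_T-a|\bu| ,
\end{equation}
where $a,b>0$ are constants and $K_T$ has bounded moments. From \eqref{cone}
the errors of the MLE and BE are estimated by deterministic arguments, which
are the same for every $k$.

Several ingredients are borrowed. The splitting of the log-likelihood into $k$
terms and the computation of the limit covariance come from \cite{Kut12}. The
Poisson equation is a classical way to estimate additive functionals
\cite{Kut04,PV}, and deviation bounds close to our Lemma \ref{L1} were obtained
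by regeneration in \cite{LLL}. The bound \eqref{cone} is modelled on Lemma 4.1
of Kim and Pollard \cite{KP}, and our final passage to the limit is the usual
argmax argument \cite{KP}. That moment bounds for a contrast function give
moment bounds for estimators was used by Nishiyama \cite{Ni} and, for locally
quadratic likelihoods, by Yoshida \cite{Yo}. None of these results is assumed
below.

\section{Threshold Ornstein--Uhlenbeck Process}

We first state the result for the leading example of \cite{Kut12}, the
stationary solution of
$$
\dd X_t=-\rho_1X_t\one_{\{X_t\le\vartheta\}}\dd t
-\rho_2X_t\one_{\{X_t>\vartheta\}}\dd t+\sigma\,\dd W_t .
$$
The positive constants $\sigma$ and $\rho_1\ne\rho_2$ are known, and
$\vartheta\in(\alpha,\beta)$ with $\alpha>0$. Write $f(\vartheta,\cdot)$ for
the invariant density and put
$$
\Gamma_\vartheta^2=\frac{(\rho_1-\rho_2)^2\vartheta^2}{\sigma^2}\,
f(\vartheta,\vartheta).
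$$
Let $Z_0(u)=\exp\{W(u)-|u|/2\}$, $u\in\R$. Denote by $\hat u$ the point of
maximum of $Z_0$, and let
$\tilde u=\int uZ_0(u)\,\dd u\big/\int Z_0(u)\,\dd u$.

\begin{proposition}\label{P1}
The MLE $\hat\vartheta_T$ and the posterior mean $\tilde\vartheta_T$ (for a
continuous positive prior density) are consistent, uniformly on compact subsets
of $(\alpha,\beta)$. Moreover,
$$
T(\hat\vartheta_T-\vartheta)\Longrightarrow\hat u/\Gamma_\vartheta^2,\qquad
T(\tilde\vartheta_T-\vartheta)\Longrightarrow\tilde u/\Gamma_\vartheta^2,
$$
with convergence of all moments.
\end{proposition}

This will be deduced from the general theorem at the end of Section
\ref{proofs}.

\section{General Threshold Model}

Let the observations $X^T=(X_t,\,0\le t\le T)$ satisfy
\begin{equation}\label{model}
\dd X_t=S(\bt,X_t)\,\dd t+\sigma(X_t)\,\dd W_t,\qquad
S(\bt,x)=\sum_{j=1}^{k+1}S_j(x)\one_{\{\vartheta_{j-1}<x\le\vartheta_j\}} .
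\end{equation}
Here $\vartheta_0=-\infty$, $\vartheta_{k+1}=\infty$, and
$\bt=(\vartheta_1,\dots,\vartheta_k)$ lies in the bounded set
$\bTh=\prod_{j=1}^k(\alpha_j,\beta_j)$, where $\beta_j<\alpha_{j+1}$. We use
the conditions of \cite{Kut12}.

\medskip
\noindent${\cal ES}$. {\it The functions $S_j$ are Borel and locally bounded,
and $\sigma$ is continuous and positive.}

\medskip
\noindent${\cal A}$. {\it For some $B,m>0$ we have
$\sigma(x)^{-1}\le B(1+|x|^m)$, and}
$$
\liminf_{x\to-\infty}\frac{S_1(x)}{\sigma(x)^2}>0,\qquad
\limsup_{x\to\infty}\frac{S_{k+1}(x)}{\sigma(x)^2}<0 .
$$

\noindent${\cal I}$. {\it For $j=1,\dots,k$ we have
$\inf_{\alpha_j<y<\beta_j}|S_j(y)-S_{j+1}(y)|>0$.}

\medskip
The one-sided growth bound included in ${\cal ES}$ in \cite{Kut12} follows from
${\cal A}$, so we omit it. Note that $\sigma$ may grow arbitrarily fast.
Equation \eqref{model} has a unique non-exploding weak solution
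\cite[Section 5.5]{KS}, and the invariant density is
$$
f(\bt,x)=\frac{\varrho(x)}{G\,\sigma(x)^2},\qquad
\varrho(x)=\exp\left\{2\int_0^x\frac{S(\bt,y)}{\sigma(y)^2}\,\dd y\right\},
$$
with a normalizing constant $G=G(\bt)$.

The likelihood is given by
$$
\ln L(\bth,X^T)=\int_0^T\frac{S(\bth,X_t)}{\sigma(X_t)^2}\,\dd X_t
-\int_0^T\frac{S(\bth,X_t)^2}{2\sigma(X_t)^2}\,\dd t .
$$
We take its version which is continuous in $\bth\in\overline{\bTh}$; the proof
of Lemma \ref{L2} shows that there is one. The MLE $\hat{\bt}_T$ is any
measurable point of maximum of $L(\cdot,X^T)$ on $\overline{\bTh}$. Let $q$ be
a continuous positive probability density on $\bTh$, and let $\ell$ be a
strictly convex loss function on $\R^k$. The BE $\tilde{\bt}_T$ minimizes the
posterior risk, that is, the function
$$
\bv\longmapsto\int_{\bTh}\ell\big(T(\bv-\bth)\big)\,L(\bth,X^T)\,q(\bth)\,
\dd\bth,\qquad \bv\in\overline{\bTh}.
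$$

The following conventions are implicit in the proof given in \cite{Kut12}. The
last two are discussed in Section \ref{disc}.
\begin{itemize}
\item The initial value $X_0$ is independent of $W$ and has moments of all
orders. This covers the stationary case considered there, and also any fixed
starting point.
\item The jump $S_j-S_{j+1}$ is continuous at the true value $\vartheta_j$.
\item As in \cite{IH81}, the loss is applied to the normalized error and
satisfies $0=\ell(0)\le\ell(\bu)\le C(1+|\bu|)^d$ for some $d\ge1$. For
homogeneous losses, such as $|\bu|^2$, the normalization does not affect the
estimator.
\end{itemize}

To describe the limits, take independent two-sided Wiener processes
$W_1,\dots,W_k$ and put
\begin{gather*}
\gamma_j^2=\frac{\big(S_j(\vartheta_j)-S_{j+1}(\vartheta_j)\big)^2}
{\sigma(\vartheta_j)^2}\,f(\bt,\vartheta_j),\\
Z(\bu)=\exp\left\{\sum_{j=1}^k\Big[\gamma_jW_j(u_j)
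-\frac{\gamma_j^2}{2}|u_j|\Big]\right\},\qquad
R(\bv)=\int_{\R^k}\ell(\bv-\bu)Z(\bu)\,\dd\bu .
\end{gather*}
Let $\hat{\bu}_{\bt}$ be the point of maximum of $Z$ and $\tilde{\bu}_{\bt}$
the point of minimum of $R$. By Brownian scaling, $\hat{\bu}_{\bt}$ has the law
of $(\hat u_1/\gamma_1^2,\dots,\hat u_k/\gamma_k^2)$, where the $\hat u_j$ are
independent copies of $\hat u$. (The square on $\gamma_j$ is missing in the
definition of this vector in the arXiv version of \cite{Kut12}, but is present
in the proof.)

\begin{theorem}[Kutoyants \cite{Kut12}]\label{T1}
Under conditions ${\cal ES}$, ${\cal A}$ and ${\cal I}$ the MLE and the BE are
consistent,
$$
T(\hat{\bt}_T-\bt)\Longrightarrow\hat{\bu}_{\bt},\qquad
T(\tilde{\bt}_T-\bt)\Longrightarrow\tilde{\bu}_{\bt},
$$
and for every $p>0$
$$
T^p\,\Ex_{\bt}|\hat{\bt}_T-\bt|^p\longrightarrow\Ex|\hat{\bu}_{\bt}|^p,\qquad
T^p\,\Ex_{\bt}|\tilde{\bt}_T-\bt|^p\longrightarrow\Ex|\tilde{\bu}_{\bt}|^p .
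$$
\end{theorem}

\section{Proofs}\label{proofs}

We fix the true value $\bt$ and omit it from $S$, $f$ and $\Ex$. Throughout,
$T\ge1$, $\|\cdot\|_p$ is the norm of $L^p(\Pb_{\bt})$, and
$\pi(h)=\int h(x)f(x)\,\dd x$. The positive constants $c,C$ may change from
line to line and do not depend on $T$.

We use the It\^o formula (valid for functions with a locally Lipschitz
derivative), the Burkholder--Davis--Gundy (BDG) inequality, the representation
of a continuous local martingale as a time-changed Wiener process \cite{RY},
and the theorems of Prokhorov and Skorokhod \cite{Bi}. The only other tool is
Kolmogorov's criterion \cite[Theorems I.2.1 and XIII.1.8]{RY}:
\begin{quote}
\it Let $p>2$. A process $Y$ on $[-1,1]$ with $Y(0)=0$ and
$\|Y(u)-Y(v)\|_p\le|u-v|^{1/2}$ has a continuous modification, for which
$\big\|\sup|Y|\big\|_p$ is bounded by a constant depending only on $p$. The laws of all
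such processes form a tight set in $C[-1,1]$.
\end{quote}

\subsection{Time averages}

By ${\cal ES}$ and ${\cal A}$, the function $\sgn(x)S(x)/\sigma(x)^2$ is
locally bounded and is less than $-c$ for large $|x|$. Hence
\begin{equation}\label{rho}
\varrho(y)\le C\varrho(x)\,e^{-c|y-x|}\qquad
\text{whenever $x$ lies between $0$ and $y$.}
\end{equation}
In particular $\varrho(y)\le Ce^{-c|y|}$, so $f$ has moments of all orders.

\begin{lemma}\label{L1}
Let $n\ge0$, and let $h$ be a locally bounded Borel function with
$$
[h]_n:=\int\frac{|h(y)|\,\dd y}{\sigma(y)^2(1+|y|)^n}<\infty .
$$
Then for every $p\ge1$, with a constant that does not depend on $h$,
$$
\Big\|\int_0^Th(X_t)\,\dd t-T\pi(h)\Big\|_p\le C_{n,p}\,[h]_n\sqrt T .
$$
\end{lemma}

\begin{proof}
Put ${\cal L}=\frac12\sigma^2\partial_x^2+S\,\partial_x$ and
$J_r=\int_0^T\sigma(X_t)^2(1+|X_t|)^r\,\dd t$. For every integer $i\ge1$,
$$
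{\cal L}x^{2i}=\sigma^2\Big[2i\,x^{2i-1}\frac{S}{\sigma^2}
+i(2i-1)x^{2i-2}\Big]\le C-c\,\sigma^2(1+|x|)^{2i-1}.
$$
The It\^o formula, with localization and Fatou's lemma, gives
$\Ex X_T^{2i}+c\,\Ex J_{2i-1}\le\Ex X_0^{2i}+CT$. Thus
\begin{equation}\label{first}
\Ex(1+|X_T|)^r+\Ex J_r\le C_rT\qquad\text{for all }r\ge0 .
\end{equation}

Let $\bar h=h-\pi(h)$ and $N=n+2m+2$. Since $\varrho$ decays exponentially,
$|\pi(h)|\le C[h]_n$. Since $[1]_N<\infty$ by ${\cal A}$, it follows that
$[\bar h]_N\le C[h]_n$. Define $\Phi$ by $\Phi(0)=0$ and
$$
\Phi'(x)=\frac{2}{\varrho(x)}\int_{-\infty}^x
\frac{\bar h\varrho}{\sigma^2}\,\dd y
=-\frac{2}{\varrho(x)}\int_x^{\infty}\frac{\bar h\varrho}{\sigma^2}\,\dd y .
$$
The two expressions agree because $\pi(\bar h)=0$. We use the first for $x\le0$
and the second for $x\ge0$. In both cases \eqref{rho} applies and gives
$\varrho(y)/\varrho(x)\le C(1+|x|)^N(1+|y|)^{-N}$. Therefore
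$$
|\Phi'(x)|\le C[h]_n(1+|x|)^N,\qquad |\Phi(x)|\le C[h]_n(1+|x|)^{N+1}.
$$
The function $\Phi'$ is locally Lipschitz, and
${\cal L}\Phi=\frac{\sigma^2}{2\varrho}(\varrho\Phi')'=\bar h$ almost
everywhere. As $\sigma>0$, the process spends no time in a Lebesgue null set,
and so
$$
\int_0^T\bar h(X_t)\,\dd t=\Phi(X_T)-\Phi(X_0)
-\int_0^T\Phi'(X_t)\sigma(X_t)\,\dd W_t .
$$
For $p\ge2$, the bound \eqref{first} and the BDG inequality yield
\begin{equation}\label{ind}
\Big\|\int_0^T\bar h(X_t)\,\dd t\Big\|_p
\le C[h]_n\Big(T^{1/p}+\|J_{2N}\|_{p/2}^{1/2}\Big).
\end{equation}
By \eqref{first}, this proves the lemma for $p=2$. Suppose that it holds for
some $p\ge2$ and all $n$. Applied to $h=\sigma^2(1+|x|)^r$, for which
$[h]_{r+2}<\infty$, it gives $\|J_r\|_p\le C_rT$ for all $r$. Then \eqref{ind}
proves it for $2p$. It therefore holds for all $p$.
\end{proof}

\subsection{The likelihood ratio}

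Let $\bU_T=T(\overline{\bTh}-\bt)$. For $u\in\R$ put
$$
g_j=\frac{S_j-S_{j+1}}{\sigma}\,\one_{[\alpha_j,\beta_j]},\qquad
h_{j,u}(x)=g_j(x)\Big(\one_{\{x\le\vartheta_j+u/T\}}
-\one_{\{x\le\vartheta_j\}}\Big),
$$
and
$$
M_j(u)=\int_0^Th_{j,u}(X_t)\,\dd W_t,\qquad
A_j(u)=\int_0^Th_{j,u}(X_t)^2\,\dd t .
$$
The dependence on $T$ is not shown. For $\bu\in\bU_T$ we have
$S(\bt+\bu/T,\cdot)-S(\bt,\cdot)=\sigma\sum_jh_{j,u_j}$, and the terms of this
sum have disjoint supports. Hence the ratio
$Z_T(\bu)=L(\bt+\bu/T,X^T)/L(\bt,X^T)$ satisfies
\begin{equation}\label{Z}
\ln Z_T(\bu)=\sum_{j=1}^k\Big[M_j(u_j)-\frac12A_j(u_j)\Big].
\end{equation}
We use \eqref{Z} to define $Z_T$ on all of $\R^k$, and we give $C(\R^k)$ the
topology of locally uniform convergence.

\begin{lemma}\label{L2}
The fields $Z_T$ have continuous versions, whose laws are tight in $C(\R^k)$.
There are constants $a,b>0$ and random variables $K_T\ge0$, with
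$\sup_T\|K_T\|_p<\infty$ for all $p$, such that \eqref{cone} holds for all
$\bu\in\bU_T$.
\end{lemma}

\begin{proof}
Put $D_j(u)=T\pi(h_{j,u}^2)$ and $Y_j=M_j-\frac12(A_j-D_j)$, so that
$$
\ln Z_T(\bu)=\sum_jY_j(u_j)-\frac12\sum_jD_j(u_j).
$$
By ${\cal ES}$ and ${\cal I}$, the function $g_j^2f$ lies between two positive
constants on $(\alpha_j,\beta_j)$. So the functions $D_j$ are Lipschitz
uniformly in $T$, and for some $a>0$
\begin{equation}\label{D}
2a|\bu|\le\frac12\sum_jD_j(u_j)\le C|\bu|,\qquad \bu\in\bU_T .
\end{equation}

Let $u,v\in\R$. The functions $(h_{j,u}-h_{j,v})^2$ and $h_{j,u}^2-h_{j,v}^2$
are bounded by $C$ and vanish outside a subinterval of $[\alpha_j,\beta_j]$ of
length $\lambda\le|u-v|/T$. We apply Lemma \ref{L1} with $n=0$ to both. For the
first, together with the BDG inequality, it gives
$$
\|M_j(u)-M_j(v)\|_p^2\le C\big(T\lambda+\sqrt T\lambda\big)\le C|u-v|,
\qquad p\ge2 .
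$$
For the second, since $\lambda\le\beta_j-\alpha_j$, it gives
$$
\|(A_j-D_j)(u)-(A_j-D_j)(v)\|_p\le C\sqrt T\lambda\le C\sqrt{T\lambda}
\le C|u-v|^{1/2}.
$$
This proves \eqref{key}.

Now apply Kolmogorov's criterion to $u\mapsto Y_j(ru)/(C_p\sqrt r)$, $r\ge1$.
We obtain continuity, tightness and the bound
$\big\|\sup_{|u|\le r}|Y_j(u)|\big\|_p\le C\sqrt r$, with $C$ independent of
$r$. By the last bound, the variables
$$
V_j=\sum_{i\ge0}2^{-3i/4}\sup_{|u|\le2^i}|Y_j(u)|
$$
are bounded in every $L^p$. Given $u$, choose $i\ge0$ with
$|u|\le2^i\le1+2|u|$. Then for any $\varepsilon>0$
$$
|Y_j(u)|\le V_j(1+2|u|)^{3/4}\le\varepsilon(1+2|u|)+\varepsilon^{-3}V_j^4 .
$$
With $\varepsilon=a/(2k)$ and $K_T=k\varepsilon+\varepsilon^{-3}\sum_jV_j^4$ we
get $\sum_j|Y_j(u_j)|\le K_T+a|\bu|$. Together with \eqref{D}, this is
\eqref{cone}.
\end{proof}

\begin{lemma}\label{L3}
$Z_T\Longrightarrow Z$ in $C(\R^k)$.
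\end{lemma}

\begin{proof}
By Lemma \ref{L2}, only the finite-dimensional distributions have to be
considered. Since $g_j^2f$ is continuous at $\vartheta_j$,
\begin{equation}\label{cov}
T\pi(h_{j,u}h_{l,v})\longrightarrow\gamma_j\gamma_l\,\Ex W_j(u)W_l(v).
\end{equation}
Indeed, the limit is $\gamma_j^2\min(|u|,|v|)$ if $j=l$ and $uv>0$, and both
sides vanish otherwise. Take a finite sum $h=\sum_ic_ih_{j_i,u_i}$, and let
$s^2$ be the variance of $\sum_ic_i\gamma_{j_i}W_{j_i}(u_i)$. Since
$[h^2]_0=O(1/T)$, Lemma \ref{L1} and \eqref{cov} give
$$
\tau_T:=\int_0^Th(X_t)^2\,\dd t\longrightarrow s^2
\qquad\text{in probability.}
$$
In particular, $A_j(u)\to\gamma_j^2|u|$. Write
$\int_0^Th(X_t)\,\dd W_t=w_T(\tau_T)$, where $w_T$ is a Wiener process. Its law
does not depend on $T$ and its paths are continuous, so
$w_T(\tau_T)-w_T(s^2)\to0$ in probability. Thus
$\sum_ic_iM_{j_i}(u_i)\Longrightarrow{\cal N}(0,s^2)$. The lemma follows from
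\eqref{Z} and the Cram\'er--Wold device.
\end{proof}

\subsection{The estimators}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\hat{\bu}_T=T(\hat{\bt}_T-\bt)$ and
$\tilde{\bu}_T=T(\tilde{\bt}_T-\bt)$. Let $q_T(\bu)=q(\bt+\bu/T)$, where $q=0$
outside $\bTh$. On the set $\bU_T$, the point $\hat{\bu}_T$ maximizes $Z_T$ and
the point $\tilde{\bu}_T$ minimizes
$$
R_T(\bv)=\int\ell(\bv-\bu)\,Z_T(\bu)\,q_T(\bu)\,\dd\bu .
$$

{\it Moments.} By \eqref{cone},
$0=\ln Z_T(0)\le\ln Z_T(\hat{\bu}_T)\le K_T-a|\hat{\bu}_T|$. Hence
\begin{equation}\label{mle}
|\hat{\bu}_T|\le K_T/a .
\end{equation}

For the BE, choose $\delta>0$ such that $c\le q_T(\bu)\le C$ for
$|\bu|\le\delta T$. Since $\int q_T\,\dd\bu=T^k$, we have
$\int e^{-a|\bu|/4}q_T\,\dd\bu\le C+T^ke^{-a\delta T/4}\le C$. The two sides of
\eqref{cone} now give, for all $r\ge0$,
\begin{equation}\label{tail}
\int_{|\bu|>r}(1+|\bu|)^dZ_Tq_T\,\dd\bu\le Ce^{K_T-ar/2},\qquad
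I_T:=\int Z_Tq_T\,\dd\bu\ge ce^{-K_T},
\end{equation}
where for the second bound we integrate over $|\bu|\le\delta$ only. Taking
$r=4K_T/a$, we find
$$
\frac1{I_T}\int(1+|\bu|)^dZ_Tq_T\,\dd\bu\le(1+r)^d+C\le C(1+K_T)^d .
$$
The loss is convex, vanishes at $0$ and, by strict convexity, is positive on
the unit sphere. So $|\bv|\le1+C\ell(\bv)$ for all $\bv$, and
$|\tilde{\bu}_T|\le1+|\bu|+C\ell(\tilde{\bu}_T-\bu)$ for all $\bu$. Integrate
this against $Z_Tq_T/I_T$ and use $R_T(\tilde{\bu}_T)\le R_T(0)$ to get
\begin{equation}\label{be}
|\tilde{\bu}_T|\le\frac C{I_T}\int(1+|\bu|)^dZ_Tq_T\,\dd\bu\le C(1+K_T)^d .
\end{equation}
By \eqref{mle} and \eqref{be}, both normalized errors are bounded in every
$L^p$. This proves consistency. It also shows that convergence in law will
imply the convergence of moments.

{\it Limit laws.} The family $(Z_T,K_T,\hat{\bu}_T,\tilde{\bu}_T)$ is tight.
Hence every sequence $T\to\infty$ has a subsequence along which it converges in
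law. By Skorokhod's representation and Lemma \ref{L3}, we may suppose that it
converges almost surely to $(Z,K,\hat{\bv},\tilde{\bv})$. The bound
\eqref{cone} and the extremal properties of $\hat{\bu}_T,\tilde{\bu}_T$ are
closed conditions on the quadruple, so they are preserved by this
representation.

In the limit, $Z(\bu)\le e^{K-a|\bu|}$, so $R$ is finite. Moreover,
$R_T\to q(\bt)R$ locally uniformly: the integrands converge uniformly on
bounded sets, and the tails are uniformly small by \eqref{tail}. Any fixed
$\bv$ belongs to $\bU_T$ for large $T$. We can therefore pass to the limit in
$Z_T(\hat{\bu}_T)\ge Z_T(\bv)$ and $R_T(\tilde{\bu}_T)\le R_T(\bv)$, which
gives
$$
Z(\hat{\bv})\ge Z(\bv),\qquad R(\tilde{\bv})\le R(\bv)\qquad
\text{for all }\bv\in\R^k .
$$

The function $R$ is strictly convex, so its point of minimum is unique. The
point of maximum of $Z$ is almost surely unique too, by the following standard
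argument. If $\gamma_jW_j(u)-\gamma_j^2|u|/2$ had two points of maximum, its
suprema over $(-\infty,s]$ and $[t,\infty)$ would coincide for some rationals
$s<t$ of the same sign. But the difference of these suprema is the sum of
$\gamma_j(W_j(t)-W_j(s))$ and an independent variable, so it vanishes with
probability zero.

Thus $\hat{\bv}=\hat{\bu}_{\bt}$ and $\tilde{\bv}=\tilde{\bu}_{\bt}$. The limit
law does not depend on the subsequence, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Apply Theorem \ref{T1} with $k=1$, $S_j(x)=-\rho_jx$ and $\ell(u)=u^2$.
Condition ${\cal I}$ holds because $\alpha>0$, and
$\gamma_1^2=\Gamma_\vartheta^2$. Brownian scaling gives the stated form of the
limits.

The constants in the proof of the theorem depend on $\bt$ only through bounds
on $S$, $\varrho$, $G$, the moments of $X_0$ and the prior near $\bt$. For the
stationary process all these bounds are uniform on compact subsets of $\bTh$.
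So are the moment bounds that follow from \eqref{mle} and \eqref{be}, and
Markov's inequality gives uniform consistency.
\end{proof}

\section{On the Conditions}\label{disc}

The continuity of $S_j-S_{j+1}$ was used only in \eqref{cov}, and there it is
enough that $\vartheta_j$ be a Lebesgue point of $g_j^2$. Without any
continuity, consistency and the moment bounds therefore hold for every $\bt$,
and the whole theorem holds for almost every $\bt$. Some condition at the point
$\vartheta_j$ is unavoidable, since changing $S_j$ at this one point changes
$\gamma_j$ but not the law of the observations.

The proof also allows the loss to depend on $T$. Let $\ell_T$ be convex, with
$0=\ell_T(0)\le\ell_T(\bu)\le C(1+|\bu|)^d$, and let $\ell_T\to\ell$ pointwise.
By convexity the convergence is locally uniform. Hence
$|\bv|\le1+C\ell_T(\bv)$ for large $T$, we still have $R_T\to q(\bt)R$, and the
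conclusion is unchanged. This explains why a nonhomogeneous loss has to be
normalized in Theorem \ref{T1}. For example, applying $|\bu|^2+|\bu|^4$ to the
unnormalized error amounts to taking $\ell_T(\bu)=|\bu|^2+T^{-2}|\bu|^4$, and
the resulting limit law is that of the quadratic loss.

\end{document}
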